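\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\db}{\bar{\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\oc}{\omega^{\mathbb{C}}}
\newcommand{\slt}{\mathbf{sl}(2)}
\newcommand{\topic}[1]{\bigskip\textbf{#1}\par\nopagebreak}

\begin{document}

\title{A short proof of mirror symmetry without corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Leung's mirror theorem for $T^{n}$-invariant
Calabi-Yau manifolds. The invariant $(0,q)$-forms on both manifolds of a
mirror pair are the $q$-forms of their common base, and the mirror
transformation is the unitary map which fixes these and exchanges wedge
product with contraction in the remaining variables.

From this description we obtain the correspondences between

(i) $H^{p,q}$'s and $\slt\times\slt$ actions;

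(ii) complexified K\"{a}hler and complex moduli, with their metrics and
Yukawa couplings;

(iii) A- and B-cycles, with their correlation functions.

The correspondence between automorphisms is read off from one Jacobian
matrix.
\end{abstract}

\tableofcontents

\newpage

Mirror symmetry should exchange the complex geometry of a Calabi-Yau
manifold $M$ with the symplectic geometry of a second one, $W$. Strominger,
Yau and Zaslow \cite{SYZ} proposed that $M$ and $W$ are dual torus
fibrations. If all structures are invariant along the fibers, no instanton
corrections are needed and the exchange can be proved. After work of Hitchin
\cite{H}, Gross \cite{Gr} and Leung, Yau and Zaslow \cite{LYZ}, this was
carried out by Leung in \cite{L}.

The data are an affine manifold $D$ of dimension $n$, for example a convex
domain in $\mathbb{R}^{n}$, and a Hessian metric $\nabla^{2}\phi>0$ on it.
Then $M$ and $W$ are the quotients of $TD$ and $T^{\ast}D$ by dual lattices.
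They are K\"{a}hler, and they are Calabi-Yau when $\det\nabla^{2}\phi$ is
constant. The main result of \cite{L} consists of five statements, which we
number as in its introduction. All forms are $T^{n}$-invariant, $H^{p,q}$
denotes invariant harmonic forms, and the other terms are defined in the
sections that follow.

\begin{theorem}[Leung]\label{main}
The following hold, and they also hold with $M$ and $W$ interchanged.

(1) The moduli space of complexified K\"{a}hler forms on $M$ is identified
with the moduli space of complex structures on $W$. The identification is a
holomorphic isometry, and it matches Calabi-Yau conditions and Yukawa
couplings.

(2) The mirror transformation $T:\Omega^{p,q}(M)\rightarrow\Omega^{n-p,q}(W)$
is an isomorphism commuting with $\db$ and $\db^{\ast}$. It identifies
$H^{p,q}(M)$ with $H^{n-p,q}(W)$.

(3) A-cycles on sections of $M\rightarrow D$ are transformed to B-cycles on
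$W$, and their moduli spaces and correlation functions are identified. The
A- and B-connections are exchanged.

(4) The hard Lefschetz operator and the variation of Hodge structures define
commuting $\slt$ actions on $\Omega^{\ast,\ast}$ and $H^{\ast,\ast}$. These
two actions are exchanged by $T$.

(5) Fiberwise linear holomorphic automorphisms of $M$ correspond to
fiberwise linear automorphisms of $W$ preserving a tensor $\varpi$ whose
skew part is the symplectic form. At the large complex structure limit they
correspond to all the fiberwise linear symplectic automorphisms. Fiberwise
linear isometries correspond to each other.
\end{theorem}

The proofs in \cite{L} are separate coordinate calculations. For (2) and (4)
they are written out on forms of low degree, and the case of $\db^{\ast}$ is
left to the reader. Our proof treats all degrees at once. It rests on two
observations.

First, the invariant $(0,\ast)$-forms on $M$ and on $W$ are both the de Rham
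algebra of $D$, and $T$ is the identity on this algebra. So $T$ commutes
with $\db$, and the equations and integrals in (1) and (3) become equations
and integrals on $D$. Second, $T$ is unitary, even when $\phi$ does not solve
the Monge-Amp\`{e}re equation. So every statement about an adjoint operator
comes for free, and the second $\slt$ action on $M$ needs no verification,
being the hard Lefschetz action of $W$. We never differentiate the metric or
compute the sign of a general multi-index. The only results we quote are the
classical K\"{a}hler identities.

The ingredients have a history. Describing invariant forms by forms on the
base is standard; see \cite{Gr} and, in Hessian geometry, \cite{Sh}. The
exchange of wedge product and contraction appears for abelian varieties in
Golyshev, Lunts and Orlov \cite{GLO}, and for T-duality of twisted de Rham
complexes in Cavalcanti and Gualtieri \cite{CG}. H\"{u}bsch \cite{Hu} used it
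to exchange two $SL(2)$ actions in supersymmetric models. The closest later
treatments of our setting are by Chan and Leung \cite{CL} and by Lau, Tseng
and Yau \cite{LTY}. Both use a Fourier-Mukai integral. In \cite{LTY} a
multi-index calculation shows that it takes $(\db,\partial)$ to $d$ and its
symplectic adjoint. Our contribution is the short argument for the whole of
Theorem \ref{main}, not the statements.

Two topics of \cite{L} outside Theorem \ref{main} are not treated here: its
final section on hyperk\"{a}hler manifolds, and the equations for deformed
harmonic representatives, which it quotes from \cite{LYZ}. One auxiliary
assertion of \cite{L} needs correcting; see the remark in section \ref{sl}.

\section{$T^{n}$-invariant manifolds and their common base}

\topic{The mirror pair}

Let $D$ be a connected manifold with local coordinates $x^{j}$ whose
transition maps are affine of determinant one. Let
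$g=\sum\phi_{jk}dx^{j}\otimes dx^{k}$ be a Riemannian metric which is locally
the Hessian of a function $\phi$, and let $(\phi^{jk})=(\phi_{jk})^{-1}$. The
Legendre coordinates $x_{j}=\partial\phi/\partial x^{j}$ satisfy
\begin{equation*}
dx_{j}=\sum\phi_{jk}dx^{k},\qquad dx^{j}=\sum\phi^{jk}dx_{k}.
\end{equation*}
They form a second affine atlas. In it $g$ is again Hessian, since
$\partial x^{j}/\partial x_{k}$ is symmetric, and the Legendre coordinates
are the $x^{j}$.

Let $\Gamma\subset TD$ be a parallel lattice, and let
$\Gamma^{\ast}\subset T^{\ast}D$ consist of the covectors taking values in
$2\pi\mathbb{Z}$ on $\Gamma$. Put $M=TD/\Gamma$ and
$W=T^{\ast}D/\Gamma^{\ast}$, with dual fiber coordinates $y^{j}$ and $y_{j}$,
and write $\pi$ for either projection to $D$. Their K\"{a}hler structures are
\begin{equation*}
\begin{array}{llll}
M: & z^{j}=x^{j}+iy^{j}, & \omega_{M}=\sum dx_{j}\wedge dy^{j}, &
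\Omega_{M}=dz^{1}\wedge\cdots\wedge dz^{n},\medskip\\
W: & z_{j}=x_{j}+iy_{j}, & \omega_{W}=\sum dx^{j}\wedge dy_{j}, &
\Omega_{W}=dz_{1}\wedge\cdots\wedge dz_{n}.
\end{array}
\end{equation*}
Exchanging upper and lower indices exchanges $M$ and $W$. It therefore
suffices to prove each part of Theorem \ref{main} in one direction.

A tensor is \textit{invariant} if its coefficients depend only on $x$, and
$\Omega^{p,q}$ always means invariant forms. We take Hermitian products of
forms with respect to $2\omega_{M}$ and $2\omega_{W}$, so that
\begin{equation*}
\langle dz^{j},dz^{k}\rangle=\langle d\bar{z}^{j},d\bar{z}^{k}\rangle
=\phi^{jk},\qquad
\langle dz_{j},dz_{k}\rangle=\langle d\bar{z}_{j},d\bar{z}_{k}\rangle
=\phi_{jk}.
\end{equation*}
After scaling by constants, the volume forms $\omega_{M}^{n}$ and
$\omega_{W}^{n}$ push forward to the measures
\begin{equation}\label{vol}
dx_{1}\cdots dx_{n}=\det(\phi_{jk})\,dx^{1}\cdots dx^{n}
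\qquad\text{and}\qquad dx^{1}\cdots dx^{n}
\end{equation}
on $D$, respectively. We use these to define $L^{2}$ products. Every equality
of integrals below comes from an equality of integrands on $D$. So it holds
over each relatively compact open subset, and over $D$ when the integrals
converge.

\topic{Forms from the base}

Let $X$ be $M$ or $W$. For a complex $q$-form $\alpha$ on $D$ we define
\begin{equation*}
\wt{\alpha}=2^{q}\,(\pi^{\ast}\alpha)^{0,q}\in\Omega^{0,q}(X).
\end{equation*}

\begin{lemma}\label{base}
The map $\alpha\mapsto\wt{\alpha}$ is an isomorphism of algebras from
$\Omega^{\ast}(D,\mathbb{C})$ to $\Omega^{0,\ast}(X)$. It preserves pointwise
norms and satisfies $\db\wt{\alpha}=\frac{1}{2}\wt{d\alpha}$. For $n$-forms
$\nu$ we have $\int_{X}\Omega_{X}\wedge\wt{\nu}=c_{X}\int_{D}\nu$ with a
constant $c_{X}\neq0$.
\end{lemma}

Proof: On any complex manifold, taking the $(0,\ast)$-part is multiplicative
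and turns $d$ into $\db$. On $M$ our map sends the frame $dx^{j}$ to the
frame $d\bar{z}^{j}$, and both have Gram matrix $(\phi^{jk})$. Finally
\begin{equation*}
\Omega_{M}\wedge\wt{\nu}=2^{n}\,\Omega_{M}\wedge\pi^{\ast}\nu
=(2i)^{n}dy^{1}\wedge\cdots\wedge dy^{n}\wedge\pi^{\ast}\nu.
\end{equation*}
For $W$, exchange upper and lower indices. $\square$

\section{Transforming $\Omega^{p,q}$ and $H^{p,q}$}\label{forms}

\topic{The transformation $T$}

The algebra $\Omega^{\ast,\ast}(M)$ is obtained locally by adjoining the odd
generators $dz^{j}$ to the forms $\wt{\alpha}$. The algebra
$\Omega^{0,\ast}(W,\wedge^{\ast}T_{W})$ is obtained in the same way from the
generators $\partial/\partial z_{j}$, which have the same transition
matrices. So there is an isomorphism of algebras $\tau$ from the first to the
second with
\begin{equation*}
\tau(\wt{\alpha})=\wt{\alpha},\qquad\tau(dz^{j})=\partial/\partial z_{j}.
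\end{equation*}
Since $\tau(d\bar{z}^{j})=\wt{dx^{j}}=\sum\phi^{jk}d\bar{z}_{k}$, this is the
map of \cite{L}. The \textit{mirror transformation} is
$Tu=\tau(u)\lrcorner\,\Omega_{W}$. To fix signs, let $\iota_{j}$ be
contraction with $\partial/\partial z^{j}$ on $M$, let $\iota^{j}$ be
contraction with $\partial/\partial z_{j}$ on $W$, and set
\begin{equation}\label{T}
T(\wt{\alpha}\wedge dz^{j_{1}}\wedge\cdots\wedge dz^{j_{p}})
=\wt{\alpha}\wedge\iota^{j_{1}}\cdots\iota^{j_{p}}\Omega_{W}.
\end{equation}
This is an isomorphism from $\Omega^{p,q}(M)$ to $\Omega^{n-p,q}(W)$.

\begin{theorem}\label{key}
The map $T$ is unitary, commutes with $\db$ and $\db^{\ast}$, and satisfies
\begin{equation}\label{swap}
T(\wt{\alpha}\wedge u)=\wt{\alpha}\wedge Tu,\qquad
T(dz^{j}\wedge u)=\iota^{j}Tu,\qquad
T(\iota_{j}u)=dz_{j}\wedge Tu.
\end{equation}
\end{theorem}

Proof: The first two rules restate (\ref{T}). The third holds for
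$u=\wt{\alpha}$, where both sides vanish. If it holds for $u$, it holds for
$dz^{k}\wedge u$, because
\begin{equation*}
T\iota_{j}(dz^{k}\wedge u)=\delta_{j}^{k}Tu-\iota^{k}(dz_{j}\wedge Tu)
=dz_{j}\wedge\iota^{k}Tu.
\end{equation*}

On both sides of (\ref{T}) the form $\wt{\alpha}$ is multiplied by a
holomorphic form. So $\db$ acts on both by replacing $\alpha$ with
$\frac{1}{2}d\alpha$, and $T\db=\db T$.

Rotate the coordinates so that $(\phi_{jk})$ is diagonal at a given point.
There the monomials $dz^{I}$ are orthogonal, with
$|dz^{I}|^{2}=\prod_{j\in I}\phi_{jj}^{-1}$. Their images $\pm dz_{I^{c}}$ are
orthogonal, with $|dz_{I^{c}}|^{2}=\prod_{j\notin I}\phi_{jj}$. By Lemma
\ref{base} it follows that
\begin{equation*}
|Tu|^{2}=\det(\phi_{jk})\,|u|^{2}
\end{equation*}
for all $u$. This factor is exactly the ratio of the measures (\ref{vol}), so
$T$ preserves $L^{2}$ products. The operator $\db^{\ast}$ preserves invariant
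forms, and on them it is determined by $L^{2}$ products with compactly
supported invariant forms. Hence $T\db^{\ast}=\db^{\ast}T$. $\square$

\topic{Harmonic forms}

It follows that $T$ commutes with $\Delta=\db\db^{\ast}+\db^{\ast}\db$. It
therefore identifies the spaces $H^{p,q}=\ker\Delta\cap\Omega^{p,q}$ as
claimed in (2). It also identifies the spaces $\ker\db\cap\ker\db^{\ast}$ and
the invariant Dolbeault cohomology groups. This proves (2).

\medskip

Remark: Let $T'$ be the transformation from $W$ to $M$. By (\ref{swap}),
$T'T$ commutes with multiplication by $\wt{\alpha}$ and by $dz^{j}$. So it is
the constant $T'T(1)=\iota_{1}\cdots\iota_{n}\Omega_{M}=\pm1$. This is the
inversion property.

\section{The $\slt\times\slt$ action}\label{sl}

\topic{The two operators}

On $M$ we define
\begin{equation*}
L_{A}=\sum\wt{dx_{j}}\wedge dz^{j}\wedge{}=2i\,\omega_{M}\wedge{},\qquad
L_{B}=\sum\wt{dx^{j}}\wedge\iota_{j}=\sum d\bar{z}^{j}\wedge\iota_{j}.
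\end{equation*}
The first is $i$ times the Lefschetz operator of $2\omega_{M}$. The second is
contraction with $\sum d\bar{z}^{j}\otimes\partial/\partial z^{j}$. Up to a
constant this is the Kodaira-Spencer form, at $t=1$, of the complex
structures $J_{t}$ with coordinates $t^{-1}x^{j}+iy^{j}$. So $L_{B}$ is the
variation of Hodge structures operator of \cite{L}. Let $\Lambda_{A}$ and
$\Lambda_{B}$ be the adjoints, and put $H_{A}=[\Lambda_{A},L_{A}]$ and
$H_{B}=[\Lambda_{B},L_{B}]$. The operators on $W$ are defined by exchanging
upper and lower indices.

We use the following classical facts, valid on any K\"{a}hler manifold,
compact or not \cite[Propositions 1.2.26 and 3.1.12]{Huy}. The Lefschetz
operator $L$ and its adjoint $\Lambda$ commute with $\Delta$, and
$[\Lambda,L]=n-p-q$ on $(p,q)$-forms. Thus $L_{A},\Lambda_{A},H_{A}$ define an
$\slt$ action on $\Omega^{\ast,\ast}$ which preserves $H^{\ast,\ast}$.

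\topic{Exchanging the two actions}

\begin{theorem}\label{actions}
The operators $L_{B},\Lambda_{B},H_{B}$ define an $\slt$ action on
$\Omega^{\ast,\ast}$ and on $H^{\ast,\ast}$, with $H_{B}=p-q$ on
$(p,q)$-forms. It commutes with the hard Lefschetz action, and $T$ exchanges
the two.
\end{theorem}

Proof: The rules (\ref{swap}) give
\begin{equation*}
TL_{B}=\sum\wt{dx^{j}}\wedge dz_{j}\wedge T=L_{A}T,\qquad
TL_{A}=\sum\wt{dx_{j}}\wedge\iota^{j}\,T=L_{B}T.
\end{equation*}
Since $T$ is unitary, the same relations hold for the $\Lambda$'s, and hence
for the $H$'s. So the B-operators of $M$ are conjugate to the hard Lefschetz
operators of $W$ by a map commuting with $\Delta$. They therefore form an
$\slt$ which preserves $H^{\ast,\ast}(M)$, and $H_{B}=n-(n-p)-q=p-q$.

The operator $L_{B}$ is the derivation with $dz^{j}\mapsto d\bar{z}^{j}$ and
$d\bar{z}^{j}\mapsto0$. These two frames have the same Gram matrix, so
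$\Lambda_{B}$ is the derivation with $d\bar{z}^{j}\mapsto dz^{j}$ and
$dz^{j}\mapsto0$. Both kill
$\omega_{M}=\frac{i}{2}\sum\phi_{jk}dz^{j}\wedge d\bar{z}^{k}$, because
$\phi_{jk}$ is symmetric. So both commute with $L_{A}$ and, on taking
adjoints, with $\Lambda_{A}$. $\square$

\medskip

This proves (4).

\medskip

Remark: It is asserted in \cite{L} that all these operators commute with
$\db$ and $\db^{\ast}$. They do not. Checking on invariant functions and on
$dz^{j},d\bar{z}^{j}$ shows that $[\Lambda_{B},\db]=\partial$, and the
K\"{a}hler identities give $[\Lambda_{A},\db]=-\partial^{\ast}$. What (4)
requires is that they commute with $\Delta$, as we have shown. For noncompact
$D$ one may prefer to call a form harmonic only if all of
$\partial,\db,\partial^{\ast},\db^{\ast}$ kill it. Then (2) and (4) remain
true. Indeed the two commutators give $T\partial=-\partial^{\ast}T$ and
$T\partial^{\ast}=-\partial T$, so $T$ preserves this smaller space. So does
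the hard Lefschetz action, by the K\"{a}hler identities, and hence so does its
conjugate.

\section{Moduli spaces and Yukawa couplings}\label{moduli}

\topic{The two moduli spaces}

As in \cite{L}, these are spaces of invariant tensors. Let $\mathcal{K}(M)$
be the space of \textit{complexified K\"{a}hler forms}, that is, of closed
forms
\begin{equation*}
\oc=\sum\theta_{j}\wedge dy^{j},\qquad\theta_{j}=\sum\theta_{jk}(x)dx^{k},
\end{equation*}
where $\theta=(\theta_{jk})$ is complex symmetric and
$\operatorname{Re}\theta>0$. Closedness means $d\theta_{j}=0$, so that locally
$\theta$ is the Hessian of a function $\phi+i\eta$. The imaginary part of
$\oc$ is the B-field. Let $\mathcal{C}(W)$ be the space of invariant complex
structures on $W$ for which the canonical form $\omega_{W}$ is K\"{a}hler.

\begin{lemma}\label{bij}
Declaring $\zeta_{j}=\theta_{j}+i\,dy_{j}$ to be of type $(1,0)$ defines a
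bijection from $\mathcal{K}(M)$ to $\mathcal{C}(W)$.
\end{lemma}

Proof: This is Siegel's description of compatible complex structures. Take an
invariant almost complex structure compatible with $\omega_{W}$. The fibers
are Lagrangian, hence totally real. So there are unique $(1,0)$-forms
$\zeta_{j}=\theta_{j}+i\,dy_{j}$, for some complex matrix $\theta(x)$. The
$(0,1)$-vectors are $v_{a}=(a,i\theta a)$ with $a\in\mathbb{C}^{n}$. We have
$\omega_{W}(v_{a},v_{b})=i\,a^{t}(\theta-\theta^{t})b$, and for symmetric
$\theta$ we have
$i\,\omega_{W}(v_{a},\bar{v}_{a})=2\,\bar{a}^{t}(\operatorname{Re}\theta)a$.
Thus the compatible structures correspond exactly to the symmetric $\theta$
with $\operatorname{Re}\theta>0$.

If the structure is integrable, then $d\zeta_{j}=\pi^{\ast}d\theta_{j}$ has no
$(0,2)$-part. The $dx^{k}$ and $\zeta_{k}$ form a coframe, so this forces
$d\theta_{j}=0$. Conversely, closed $\zeta_{j}$ are the differentials of local
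holomorphic coordinates. $\square$

\medskip

Put $\Omega_{W}=\zeta_{1}\wedge\cdots\wedge\zeta_{n}$, and let a hat on a form
denote its pullback by $y\mapsto-y$. Up to nonzero constants depending only
on $n$,
\begin{equation*}
\frac{(\oc)^{n}}{\Omega_{M}\wedge\widehat{\Omega}_{M}}=\det\theta
=\frac{\Omega_{W}\wedge\widehat{\Omega}_{W}}{\omega_{W}^{n}},\qquad
\frac{(\operatorname{Re}\oc)^{n}}{\Omega_{M}\wedge\bar{\Omega}_{M}}
=\det\operatorname{Re}\theta
=\frac{\Omega_{W}\wedge\bar{\Omega}_{W}}{\omega_{W}^{n}}.
\end{equation*}
Moreover $\Omega_{W}$ restricts to
$\det\theta\,dx^{1}\wedge\cdots\wedge dx^{n}$ on the zero section. There are
two versions of the Calabi-Yau condition with a B-field in \cite{L}. By these
formulas the first says, on either side, that $\det\theta$ is constant. The
second says, on either side, that $\det\operatorname{Re}\theta$ and the phase
of $\det\theta$ are constant. So both are matched by Lemma \ref{bij}.

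\topic{A holomorphic isometry}

The local substitution of $y_{j}+\partial\eta/\partial x^{j}$ for $y_{j}$
preserves $\pi$ and $\omega_{W}$, and turns $\zeta_{j}$ into $dz_{j}$. Hence
Lemma \ref{base} and Theorem \ref{key} apply at every point of
$\mathcal{K}(M)$, with $\zeta_{j}$ as $dz_{j}$ and $\operatorname{Re}\theta$
as $(\phi_{jk})$.

Vary $\theta_{j}$ by $\xi_{j}=\sum\xi_{jk}dx^{k}$. Then $\zeta_{j}$ also
varies by $\xi_{j}$. The variation $u$ of $\oc$ and the Kodaira-Spencer form
$\mu$ on $W$ are
\begin{equation*}
u=\sum\xi_{j}\wedge dy^{j}=-\frac{i}{2}\sum\wt{\xi}_{j}\wedge dz^{j},\qquad
\mu=\sum\xi_{j}^{0,1}\otimes\frac{\partial}{\partial z_{j}}
=\frac{1}{2}\sum\wt{\xi}_{j}\otimes\frac{\partial}{\partial z_{j}}.
\end{equation*}
So the differential of our bijection is $\mu=i\,\tau(u)$. It is complex
linear, which means that the bijection is holomorphic. The metric on
$\mathcal{K}(M)$ is $\Vert u\Vert^{2}$, and the Weil-Petersson metric on
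$\mathcal{C}(W)$ is $\Vert\mu\lrcorner\,\Omega_{W}\Vert^{2}=\Vert Tu\Vert^{2}$.
They agree by Theorem \ref{key}. When $\det(\phi_{jk})$ is constant, so is
$|\Omega_{W}|$, and the second metric is a constant multiple of
$\Vert\mu\Vert^{2}$, the form used in \cite{L}.

\topic{Yukawa couplings}

For $u_{1},\ldots,u_{n}\in\Omega^{1,1}(M)$ the two couplings are
\begin{equation*}
\int_{M}u_{1}\wedge\cdots\wedge u_{n}\qquad\text{and}\qquad
\int_{W}\Omega_{W}\wedge\bigl(\tau(u_{1})\cdots\tau(u_{n})\lrcorner\,
\Omega_{W}\bigr).
\end{equation*}
Write $u_{1}\wedge\cdots\wedge u_{n}=\wt{\nu}\wedge\Omega_{M}$ with $\nu$ an
$n$-form on $D$. Since $\tau$ is multiplicative, the form in parentheses is
$T(\wt{\nu}\wedge\Omega_{M})=\pm\wt{\nu}$. By Lemma \ref{base} each coupling
is a fixed nonzero multiple of $\int_{D}\nu$. So they agree up to an overall
constant, as first found by Gross \cite{Gr}. This proves (1).

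\section{A- and B-cycles}

\topic{A- and B-connections}

The B-connection of $M$ is the flat connection on $D$ for which the
$\partial/\partial x^{j}$ are parallel. For a solution of the
Monge-Amp\`{e}re equation it is the Blaschke connection of the graph of
$\phi$. The A-connection is its conjugate with respect to $g$. Since
$g(\partial/\partial x^{j},\partial/\partial x_{k})=\delta_{j}^{k}$, this is
the connection for which the $\partial/\partial x_{k}$ are parallel.
Exchanging upper and lower indices exchanges the two, so the A-connection of
either manifold is the B-connection of the other. If we lift them to $M$ by
making the $dy^{j}$ parallel, the B-connection preserves the $dz^{j}$ and the
A-connection preserves $\omega_{M}=\sum dx_{j}\wedge dy^{j}$.

\topic{Transforming sections}

Fix $\oc\in\mathcal{K}(M)$ and give $W$ the corresponding complex structure.
Let $s:D\rightarrow M$ be a section, locally $y^{j}=s^{j}(x)$. Let $E$ be a
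Hermitian bundle of any rank on $D\cong s(D)$, with a unitary connection of
curvature $F_{E}$. The pair $(s,E)$ is an \textit{A-cycle} of phase $\kappa$
if
\begin{equation*}
s^{\ast}\oc+F_{E}=0,\qquad\operatorname{Im}e^{i\kappa}s^{\ast}\Omega_{M}=0.
\end{equation*}
The Hermitian part of the first equation says that $s$ is Lagrangian. When
the B-field vanishes, the skew-Hermitian part says that $E$ is flat. A
unitary bundle on $W$ with curvature $F$ is a \textit{B-cycle} of phase
$\kappa$ if
\begin{equation*}
F^{0,2}=0,\qquad\operatorname{Im}e^{i\kappa}(\omega_{W}+F)^{n}=0.
\end{equation*}

Changing $(s^{j})$ by $\lambda\in\Gamma$ changes $d+i\sum s^{j}dy_{j}$ by the
gauge transformation $e^{i\langle\lambda,y\rangle}$. So these local
connections define a unitary line bundle $P_{s}$ on $W$. Following
\cite{LYZ}, the mirror of $(s,E)$ is $\check{E}=\pi^{\ast}E\otimes P_{s}$.

\begin{theorem}
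The pair $(s,E)$ is an A-cycle if and only if $\check{E}$ is a B-cycle of the
same phase.
\end{theorem}

Proof: The curvature of $\check{E}$ is $F=F_{E}+i\sum ds^{j}\wedge dy_{j}$.
Since $\zeta_{j}$ has type $(1,0)$, we have
$(dy_{j})^{0,1}=i\,\theta_{j}^{0,1}$. Therefore
\begin{equation*}
F^{0,2}=\Bigl(F_{E}+\sum\theta_{j}\wedge ds^{j}\Bigr)^{0,2}
=(F_{E}+s^{\ast}\oc)^{0,2}.
\end{equation*}
By Lemma \ref{base} this vanishes if and only if $F_{E}+s^{\ast}\oc=0$. Next,
as in the computation of the Fourier transform in \cite{CL},
\begin{equation*}
\omega_{W}+F=\sum s^{\ast}dz^{j}\wedge dy_{j}+F_{E}.
\end{equation*}
A form of top degree must contain all the $dy_{j}$, so $F_{E}$ does not
contribute to the $n$-th power. Thus
\begin{equation*}
(\omega_{W}+F)^{n}=\pm\,n!\;s^{\ast}\Omega_{M}\wedge dy_{1}\wedge\cdots\wedge
dy_{n},
\end{equation*}
and the two phase equations are equivalent. $\square$

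\topic{Moduli of cycles and correlation functions}

We recover $s$ from the holonomy of $\check{E}$ along the fibers, and $E$ by
restricting to the zero section. So the moduli space of A-cycles on sections
is identified with that of the B-cycles whose connection, locally over $D$,
is a pullback plus a scalar term $i\sum s^{j}(x)dy_{j}$. In rank one these
are all the B-cycles with locally invariant connection forms.

On an A-cycle $F_{E}$ is scalar, so $\operatorname{End}E$ is flat. Also
$\operatorname{End}\check{E}=\pi^{\ast}\operatorname{End}E$ as bundles with
connection. Lemma \ref{base}, applied in parallel frames, gives an
isomorphism of algebras
\begin{equation*}
\Omega^{\ast}(D,\operatorname{End}E)\rightarrow
\Omega^{0,\ast}(W,\operatorname{End}\check{E}),\qquad
\alpha\mapsto\wt{\alpha},
\end{equation*}
which takes $\frac{1}{2}d$ to $\db$. It identifies the cohomology groups of
these complexes, which are the graded tangent spaces.

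A variation $\dot{s}$ of the section and $\dot{a}$ of the connection on $E$
is represented by the complex one form
$\gamma=\dot{a}+\dot{s}\lrcorner\,\oc=\dot{a}-\sum\dot{s}^{j}\theta_{j}$. It
changes the $\db$-operator of $\check{E}$ by
$(\dot{a}+i\sum\dot{s}^{j}dy_{j})^{0,1}=\frac{1}{2}\wt{\gamma}$. This is
complex linear in $\gamma$, so the map of moduli spaces is holomorphic.
Finally, for $\gamma_{1},\ldots,\gamma_{n}\in
\Omega^{1}(D,\operatorname{End}E)$, Lemma \ref{base} gives
\begin{equation*}
\int_{W}\Omega_{W}\wedge\operatorname{Tr}(\wt{\gamma}_{1}\wedge\cdots\wedge
\wt{\gamma}_{n})=c_{W}\int_{D}\operatorname{Tr}(\gamma_{1}\wedge\cdots\wedge
\gamma_{n}).
\end{equation*}
After graded symmetrization, the two integrals are the B- and A-correlation
functions. This proves (3).

\section{Holomorphic and symplectic automorphisms}

As in \cite{L}, we drop the lattices and the B-field here. A fiberwise linear
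diffeomorphism $\Phi$ of $M=TD$ and its mirror $\check{\Phi}$ on
$W=T^{\ast}D$ are
\begin{equation*}
\Phi(x,y)=(f(x),A(x)y),\qquad
\check{\Phi}(x,y_{\ast})=(f(x),A(x)^{-t}y_{\ast}),
\end{equation*}
where $y_{\ast}=(y_{j})$ and $A^{-t}$ is the inverse transpose. Thus
$\check{\Phi}$ is the action of $\Phi$ on the flat connections
$d+i\sum y_{j}dy^{j}$ along the fibers. The map $\Phi\mapsto\check{\Phi}$ is
an isomorphism of groups, and applying it twice gives the identity.

Let $\varpi_{W}=\sum dx^{j}\otimes dy_{j}$, whose skew part gives
$\omega_{W}$. The large complex structure limit of $M$ is the tensor
$J_{\infty}=\lim_{t\rightarrow0}tJ_{t}
=\sum dx^{j}\otimes\partial/\partial y^{j}$. Write $g_{M}$ and $g_{W}$ for the
K\"{a}hler metrics.

\begin{theorem}
The map $\Phi$ preserves $J_{\infty}$, $J$ or $g_{M}$ if and only if
$\check{\Phi}$ preserves $\omega_{W}$, $\varpi_{W}$ or $g_{W}$, respectively.
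\end{theorem}

Proof: In the coordinates $(x,y)$,
\begin{equation*}
d\Phi=\begin{pmatrix}df&0\\(dA)y&A\end{pmatrix},\qquad
J_{\infty}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation*}
So $\Phi$ preserves $J_{\infty}$ if and only if $A=df$, which is the condition
$\operatorname{Re}\partial\Phi/\partial\bar{z}=0$ used in \cite{L}. It
preserves $J$ if and only if in addition $dA=0$. On the other side,
\begin{equation*}
\check{\Phi}^{\ast}\varpi_{W}=\sum df^{j}\otimes(A^{-t}dy_{\ast})_{j}
+\sum df^{j}\otimes\bigl((dA^{-t})y_{\ast}\bigr)_{j}.
\end{equation*}
The first sum equals $\varpi_{W}$ exactly when $A=df$. The second involves
only the $dx$'s, and it vanishes exactly when $dA=0$. This settles $J$ and
$\varpi_{W}$. Taking skew parts shows that a symplectic $\check{\Phi}$ has
$A=df$. Conversely, if $A=df$ then $\check{\Phi}$ preserves
$\sum y_{j}dx^{j}$, and hence $\omega_{W}$.

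The mixed term of $\Phi^{\ast}g_{M}$ is $2g(A\,dy,(dA)y)$. So $\Phi$ is an
isometry if and only if $dA=0$ and both $f$ and the maps $A(x)$ preserve $g$.
The same holds for $\check{\Phi}$ with $A^{-t}$ in place of $A$. The fibers of
$W$ carry the dual metric, so the two conditions are equivalent. $\square$

\medskip

This proves (5) and completes the proof of Theorem \ref{main}.

\end{document}
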